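\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\t{\mathfrak{t}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Induced discrete series in type $B$]{An elementary proof of the decomposition of induced discrete series for affine Hecke algebras of type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slooten has shown that, for an affine Hecke algebra of type $B$, a representation induced from a discrete series with real central character has $R$-group $\Z_2^d$ and is a sum of $2^d$ inequivalent irreducible tempered representations. Here $d$ is read off from a Young tableau. We give a short proof which needs only the Bernstein presentation and its intertwining elements. It uses neither the Plancherel theorem nor the Knapp--Stein theorem of Delorme and Opdam.
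\end{abstract}

\maketitle
\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

Let $\H$ be an affine Hecke algebra with positive labels and root system $B_n$. Let $\pi(\xi)$ be induced from a discrete series representation, with real central character, of a parabolic subalgebra of type $A_{\kappa_1-1}\times\dots\times A_{\kappa_r-1}\times B_l$. The factor $B_l$ gives a Young tableau, and the factors of type $A$ give strips of lengths $\kappa_i$. Let $d$ be the number of different strips among these that can be glued to the tableau. The main result of Slooten's paper \cite{S2} says that the $R$-group of $\pi(\xi)$ is $\Z_2^d$, that $\pi(\xi)$ is a sum of $2^d$ inequivalent irreducible tempered representations, and that the 2-cocycle on the $R$-group is trivial. In this article we prove all of this by elementary means (Theorems \ref{Rgroup} and \ref{main}, Corollary \ref{cocycle}).

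The earlier proofs rest on the theorem of Delorme and Opdam \cite{DO2} that the $R$-group indexes a basis of $\End_\H(\pi(\xi))$. This is the analogue of results of Harish-Chandra, Knapp, Stein and Silberger for reductive groups. It depends in turn on the Plancherel theorem \cite{O} and on the Fourier isomorphism for the Schwartz algebra \cite{DO1}. Slooten computes the $R$-group by a case analysis, based on the splitting of tableaux from \cite{S1}. He then treats the cocycle by an induction involving central extensions and Lusztig's reduction theorems. Delorme and Opdam later showed that the cocycle is trivial in all classical types \cite[Theorem 6.1]{DO2}, using the classification of the discrete series \cite{OS}. A geometric approach to tempered modules is due to Ciubotaru and Kato \cite{CK}.

We need none of these results, and we do not use unitarity. Our proof has three steps. First, a telescoping sum gives the pole orders of the $c$-function in closed form. This yields the $R$-group, and shows that $1/c$ is regular at $\xi$. Second, the regularity of $1/c$ and a comparison of leading terms imply that the intertwining operators are regular at $\xi$. Third, we write one spectral projection of the deformed representation as a sum of conjugates of a single operator, and let the deformation parameter tend to zero. This shows that the image of $\H$ is the whole commutant of the intertwining operators.

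Several of the ideas are older. We group the factors of the $c$-function as in \cite{S2}, and we describe rim hooks by the classical $\beta$-numbers \cite[\S2.7]{JK}. It is shown in \cite{DO2} that the cocycle comes only from identifying the inducing representation with its twists. The study of intertwining operators through leading terms, including the scalar residue in rank one, belongs to the algebraic approach of Bernstein (see \cite{W}). The sum in the third step is a finite-dimensional relative of the averages against the $c$-function which are the main tool of \cite{DO2}, and of the sums in \cite{He}. Our contributions are the closed formula, and the observation that a single spectral projection can replace the harmonic analysis.

The paper is organized as follows. Section 2 recalls the affine Hecke algebra and section 3 the definition of the $R$-group. Section 4 contains the one combinatorial lemma that we need. We calculate the $R$-group in section 5 and decompose $\pi(\xi)$ in section 6.

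\section{The affine Hecke algebra}

\subsection{Definition}
Let $R_0=\{\pm e_i\pm e_j,\pm e_i\}\subset\R^n$, with simple roots $\Pi_0=\{e_1-e_2,\dots,e_{n-1}-e_n,e_n\}$, Weyl group $W_0$ and length function $\ell$. Let $X$ be the root lattice or the weight lattice. Let $\A$ be its group algebra, with basis $\theta_x$, and let $\F$ be the fraction field of $\A$. Fix $q_1,q_2,q_3>0$, with $q_3=1$ if $X$ is the weight lattice. For a long, respectively short, root $\a$ put
\begin{equation}\label{c}
c_\a=\frac{1-q_1^{-1}\theta_{-\a}}{1-\theta_{-\a}},\qquad
c_\a=\frac{(1-q_2^{-1}\theta_{-\a})(1+q_3^{-1}\theta_{-\a})}{(1-\theta_{-\a})(1+\theta_{-\a})}.
\end{equation}
We write $n_\a$ for the numerator. In terms of the labels of a short root used in \cite{S2}, we have $q_2=q_{\check\a}q_{\check\a/2}^{1/2}$ and $q_3=q_{\check\a/2}^{1/2}$. As in that paper we assume $q:=q_1\ne1$, and we define $m\in\R$ by $q_2=q^m$.

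For a simple reflection $s=s_\a$ let $q_s=q_1$ if $\a$ is long and $q_s=q_2q_3$ if $\a$ is short. Let $q_w$ be the product of the $q_s$ along a reduced word for $w$. In the Bernstein presentation \cite[\S3]{L} we have $\H=\bigoplus_{w\in W_0}T_w\A$, where $T_uT_w=T_{uw}$ if the lengths add, $(T_s+1)(T_s-q_s)=0$, and
\[ f(T_s+1)-(T_s+1)s(f)=q_sc_\a\,(f-s(f))\qquad(f\in\A). \]
By induction on the length,
\begin{equation}\label{tri}
\theta_xT_w\in T_w\theta_{w^{-1}x}+\sum_{\ell(u)<\ell(w)}T_u\A .
\end{equation}

For $v\in\C^n$ let $q^v$ be the character $\theta_x\mapsto q^{\langle x,v\rangle}$ of $\A$. A finite-dimensional representation of $\H$ is \emph{tempered} if, for every dominant $x\in X$, all eigenvalues of $\theta_x$ have absolute value at most $1$.

\subsection{Intertwining elements}
Localizing $\H$ at its center $\A^{W_0}$ gives the algebra $\bigoplus_wT_w\F$. The one further fact that we quote is \cite[Proposition 5.2]{L}: the elements
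\[ \tau_s=(T_s+1)(q_sc_\a)^{-1}-1 \]
extend to a homomorphism $w\mapsto\tau_w$ from $W_0$ to the units of this algebra, and $\tau_wf\tau_w^{-1}=w(f)$ for $f\in\F$. (See also \cite[Lemma 4.1]{O}, where these elements are conjugated by $\prod_{\a>0}c_\a$.)

Put $\Inv(w)=\{\a>0\mid w\a<0\}$ and $n_w=\prod_{\a\in\Inv(w)}n_\a$. By induction on the length,
\begin{equation}\label{tau}
\tau_wn_w\in\H,\qquad
\tau_w\in T_w\,q_w^{-1}\prod_{\a\in\Inv(w)}c_\a^{-1}+\sum_{\ell(u)<\ell(w)}T_u\F .
\end{equation}

\subsection{Parabolic induction}\label{ind}
Cut $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_r,J$ of sizes $\kappa_1,\dots,\kappa_r\geq1$ and $l\ge0$. Let $R_L$ be the corresponding standard parabolic subsystem of type $A_{\kappa_1-1}\times\dots\times A_{\kappa_r-1}\times B_l$, with simple roots $\Pi_L$ and Weyl group $W_L$. The subalgebra $\H^L=\bigoplus_{w\in W_L}T_w\A$ contains $\A^{W_L}$ in its center.

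Let $\t^L\subset\C^n$ be the orthogonal complement of $R_L$. A vector $t\in\t^L$ has a constant coordinate $t_i$ on $I_i$ and vanishes on $J$. We use $t_1,\dots,t_r$ as coordinates on $\t^L$. The lattice $\Lambda=X\cap\t^L$ spans $\t^L$, and $\H_L$ is the quotient of $\H^L$ by the relations $\theta_x=1$, $x\in\Lambda$.

For an integer $a\ge1$ define the \emph{strip}
\[ S(a)=(-z,-z+1,\dots,z),\qquad z=(a-1)/2. \]
Let $c(\Box)$ be the content (column minus row) of a box of a Young diagram.

We fix a discrete series representation $(\delta,V)$ of $\H_L$ with central character $W_Lq^\gamma$, where
\begin{equation}\label{gamma}
\gamma=\bigl(S(\kappa_1),\dots,S(\kappa_r),(c(\Box)+m)_{\Box\in\mu}\bigr)
\end{equation}
for a partition $\mu$ of $l$. This means that $\delta$ is irreducible and that each of its $\A$-weights has the form $q^\l$ with
\begin{equation}\label{ds}
\l\in W_L\gamma,\qquad (\log q)\,\l\in-\sum_{\a\in\Pi_L}\R_{>0}\,\a .
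\end{equation}
This is the hypothesis of Slooten's theorem. Every discrete series with real central character satisfies it for some $\mu$ (\cite{HO}, \cite{O}), but that fact plays no role in the proof.

For $t\in\t^L$ define a representation $\delta_t$ of $\H^L$ by $\delta_t(T_w\theta_x)=q^{\langle x,t\rangle}\delta(T_w\theta_x)$, and let $\pi_t=\H\otimes_{\H^L}\delta_t$. The representation to be decomposed is $\pi(\xi)=\pi_0$, where $\xi=(\Pi_L,\delta,1)$.

\section{The $R$-group}

Let $G=\{g\in W_0\mid g\Pi_L=\Pi_L\}$. An element of $G$ fixes $e_j$ for $j\in J$. It maps each $I_i$ to an interval of the same size, either preserving order and signs or reversing both. Hence $G$ acts faithfully on $\t^L$, as the group of those signed permutations of the $t_i$ which preserve the sizes $\kappa_i$.

For $g\in G$, conjugation by $\tau_g$ sends $\theta_x$ to $\theta_{gx}$, and $T_{s_\a}$ to $T_{s_{g\a}}$ for $\a\in\Pi_L$. It is therefore an automorphism $\psi_g$ of $\H^L$. The next lemma expresses the well-known fact that $\delta$ is a Steinberg character on the factors of type $A$ (cf.\ \cite[\S3]{S2}). We include a proof because we need an equality, and not just an equivalence.

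\begin{lemma}\label{inv}
For $g\in G$ we have $\delta\circ\psi_g=\delta$. Hence $\delta_t\circ\psi_g^{-1}=\delta_{gt}$.
\end{lemma}

\begin{proof}
Let $\a\in\Pi_L$ be supported on some $I_i$, and let $s=s_\a$. The element
\[ \sigma=\tau_s(q-\theta_{-\a})=T_s(1-\theta_{-\a})+1-q \]
has square $(q-\theta_\a)(q-\theta_{-\a})$. It maps the generalized weight space of $q^\l$ to that of $q^{s\l}$, injectively if $\langle\a,\l\rangle\neq\pm1$. So exchanging two adjacent entries of $\l$ in $I_i$ gives another weight, unless they differ by $\pm1$.

Suppose $q>1$. By \eqref{ds}, the entries of $\l$ on $I_i$ are a permutation of $S(\kappa_i)$ whose proper initial sums are negative. If an entry $j+1$ stood before $j$, such exchanges would bring all entries greater than $j$ to the front. But these have a positive sum. So the entries increase. For $q<1$ they decrease, by the same argument.

In either case $q^{s\l}$ is never a weight, so $\delta(\sigma)=0$. One factor of $\delta(\sigma^2)$ is invertible, so the other is zero, which gives $\delta(\theta_{-\a})=\max(q,q^{-1})$. Then $\delta(\sigma)=0$ shows that $\delta(T_s)$ is also a scalar independent of $\a$.

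Now $g$ permutes these roots $\a$ and fixes the other roots of $\Pi_L$. Thus $\delta\circ\psi_g$ and $\delta$ agree on all $T_w$, and on $\theta_x$ for $x$ in the sublattice $\Z R_L+\Lambda$ of finite index. For any $x\in X$, the operator $\delta(\theta_{gx-x})$ therefore has finite order. Its eigenvalues are positive, so it is the identity.
\end{proof}

In particular, the stabilizer of $\xi$, denoted $\mathcal W_{\xi,\xi}$ in \cite{S2}, is all of $G$.

The restriction to $\t^L$ of a root $\a\notin R_L$ is a positive multiple of a unique element $\b$ of the root system $\Sigma=\{\pm t_i\pm t_j,\pm t_i\}$ of type $B_r$. We then write $\a\to\b$. Here $\a$ is positive if and only if $\b$ lies in $\Sigma^+=\{t_i\pm t_j\ (i<j),\ t_i\}$. The set of $\a$ with $\a\to\b$ is stable under $W_L$. Put
\[ c_\b(t)=\prod_{\a\to\b}c_\a(q^{\gamma+t}). \]
This is a non-zero meromorphic function of the single variable $\b(t)$. Let $p_\b$ be the order of its pole at $\b(t)=0$, a zero being counted negatively. As in \cite{DO2} and \cite{S2}, define
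\[ R_0(\xi)=\{\b\in\Sigma\mid p_\b>0\},\qquad
R(\xi)=\{g\in G\mid g\text{ preserves }R_0(\xi)\cap\Sigma^+\}. \]

\section{Strips and tableaux}

The $m$-tableau $T_m(\mu)$ is the diagram of $\mu$ with the entry $|c(\Box)+m|$ in each box. The strip of length $a$ \emph{can be glued} to $T_m(\mu)$ if there is a partition $\nu\supset\mu$ such that the entries of $T_m(\nu)$ outside $\mu$ are the absolute values of the entries of $S(a)$. The proof below shows that it makes no difference to require that the new boxes form a connected ribbon with the entries in their natural order.

Let $[\,\cdot\,]$ be $1$ if the enclosed statement holds and $0$ otherwise. Let $N(u)$ be the number of boxes of $\mu$ with $c(\Box)+m=u$, and put
\begin{equation}\label{p}
p_\mu(a)=1-[m\in S(a)]+N(z)+N(-z)-N(z+1)-N(-z-1).
\end{equation}
Writing $\mu_1\ge\mu_2\ge\cdots$, padded with zeros, we set $D_\mu=\{m+\mu_i-i\mid i\ge1\}$.

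\begin{lemma}\label{glue}
For every partition $\mu$,
\begin{equation}\label{closed}
p_\mu(a)=1+[z\in D_\mu]-[-z-1\in D_\mu].
\end{equation}
Moreover, $p_\mu(a)=0$ if and only if the strip of length $a$ can be glued to $T_m(\mu)$.
\end{lemma}

\begin{proof}
In row $i$ the numbers $c(\Box)+m$ run from $m-i+1$ to $m+\mu_i-i$. Summing over the rows, we get
\begin{equation}\label{rows}
N(u)-N(u+1)=[u\in D_\mu]-[u\in D_\emptyset].
\end{equation}
Apply this with $u=z$ and $u=-z-1$. Since $[-z-1\in D_\emptyset]-[z\in D_\emptyset]=[m\in S(a)]$, we obtain \eqref{closed}. In particular $0\le p_\mu(a)\le2$.

If $\nu$ arises from $\mu$ by gluing the strip, then \eqref{p} gives $p_\nu(a)=p_\mu(a)+2$, so $p_\mu(a)=0$. Conversely, if $p_\mu(a)=0$, then $-z-1\in D_\mu$ and $z\notin D_\mu$. Replacing $-z-1$ by $z$ gives the set $D_\nu$ of a partition $\nu$. By \eqref{rows}, $\nu$ is obtained from $\mu$ by adding one box on each of the diagonals $c(\Box)+m=-z,\dots,z$. These boxes form the required ribbon.
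\end{proof}

\begin{ex}
We take the example of \cite{S2}, with $m=3$, $\mu=(4,3,2,1,1)$ and $\kappa=(3,4,7,11)$. Then $D_\mu=\{6,4,2,0,-1,-3,-4,-5,\dots\}$. The four strips ask for the replacements $-2\mapsto1$, $-\frac52\mapsto\frac32$, $-4\mapsto3$ and $-6\mapsto5$. Only the last two are possible.
\end{ex}

\section{Calculation of the $R$-group}

\subsection{The pole orders}

\begin{prop}\label{poles}
We have $p_{\pm t_i\pm t_j}=[\kappa_i=\kappa_j]$ and $p_{\pm t_i}=p_\mu(\kappa_i)$. In particular, $p_\b\ge0$ for all $\b\in\Sigma$.
\end{prop}

\begin{proof}
Let $u=\langle\a,\gamma\rangle\in\R$. By \eqref{c}, a long root $\a$ contributes $[u=0]-[u=-1]$ to the pole order, and a short root contributes $[u=0]-[u=-m]$. Strips are symmetric about $0$, so the signs in $\b$ do not affect the totals. Put $a=\kappa_i=2z+1$. For real $y$ we have the telescoping sum
\begin{equation}\label{tel}
\sum_{x\in S(a)}\bigl([x+y=0]-[x+y=-1]\bigr)=[y=z]-[y=-z-1].
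\end{equation}
For $\b=t_i\pm t_j$ we sum \eqref{tel} over $y\in S(\kappa_j)$. The result is
\[ [z\in S(\kappa_j)]-[z+1\in S(\kappa_j)]=[\kappa_j=a]. \]

For $\b=t_i$ there are three kinds of roots. The $e_k$ with $k\in I_i$ contribute $[a\text{ odd}]-[m\in S(a)]$. The $e_k+e_{k'}$ with $k<k'$ in $I_i$ contribute $\lfloor a/2\rfloor-\lfloor(a-1)/2\rfloor=[a\text{ even}]$. The $e_k\pm e_j$ with $k\in I_i$ and $j\in J$ contribute the sum of \eqref{tel} over $y=\pm(c(\Box)+m)$, $\Box\in\mu$. The total is \eqref{p}.
\end{proof}

\subsection{The group $R(\xi)$}
From now on, $d$ is the number of distinct values $a$ among $\kappa_1,\dots,\kappa_r$ for which the strip of length $a$ can be glued to $T_m(\mu)$. For $\b\in\Sigma$, let $s_\b$ be the corresponding reflection, viewed as a signed permutation of the $t_i$.

\begin{thm}\label{Rgroup}
We have $R(\xi)\simeq\Z_2^d$. Moreover $G=W_0(\xi)\rtimes R(\xi)$, where $W_0(\xi)$ is generated by the $s_\b$ with $\b\in R_0(\xi)$.
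\end{thm}

\begin{proof}
Let $a$ occur $r_a>0$ times among the $\kappa_i$. Then $G=\prod_aW(B_{r_a})$. By Proposition \ref{poles} and Lemma \ref{glue}, $R_0(\xi)$ is the corresponding product of root systems. Its factor is $D_{r_a}$ if the strip of length $a$ can be glued (with $D_1=\emptyset$), and $B_{r_a}$ otherwise. In the first case, the stabilizer of the positive roots in $W(B_{r_a})$ is generated by the sign change of the last coordinate, and is a complement to $W(D_{r_a})$. In the second case it is trivial.
\end{proof}

\section{The irreducible components}

\subsection{Leading terms}
Let $W^L=\{w\in W_0\mid w\Pi_L\subset R_0^+\}$ be the set of shortest representatives of $W_0/W_L$. It contains $G$. All the $\pi_t$ act on the same space
\[ M=\bigoplus_{w\in W^L}T_w\otimes V, \]
and $\pi_t(h)$ is holomorphic in $t$. Let $\iota:V\to M$ be the map $v\mapsto1\otimes v$. A \emph{leading index} of a non-zero vector of $M$, or of a non-zero linear map into $M$, is a $w\in W^L$ of maximal length among those whose component is non-zero. By \eqref{tri}, $\pi_t(\theta_x)$ is block triangular with respect to length, and its diagonal block at $w$ is $\delta_t(\theta_{w^{-1}x})$. For $x\in\Lambda$ and $w\in G$, this block is the scalar $q^{\langle x,wt\rangle}$.

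The weights of $\pi_0$ are thus the $q^{w\l}$, with $w\in W^L$ and $q^\l$ a weight of $\delta$. By \eqref{ds},
\[ (\log q)\,w\l\in-\sum_{\a\in\Pi_L}\R_{>0}\,w\a . \]
All these roots $w\a$ are positive, so \emph{$\pi_0$ is tempered}.

Fix $x_0\in\Lambda$ with $\langle x_0,\a\rangle>0$ for all $\a\in R_0^+\setminus R_L$. The same formula shows that $q^{\langle x_0,w\l\rangle}=1$ if and only if $w\Pi_L\subset R_L^+$. This condition means that $wR_L^+=R_L^+$, that is, $w\in G$. Hence there are a small circle $\Gamma$ around $1$ and a $G$-stable ball $U\subset\t^L$ around $0$ with the following property: for $t\in U$, the eigenvalues of $\pi_t(\theta_{x_0})$ in the blocks $w\in G$ lie inside $\Gamma$, and those in the other blocks lie outside. We take $U$ so small that distinct $t\in U$ give distinct characters $q^t$ of $\Lambda$, and we shrink it further when needed.

\begin{lemma}\label{lead}
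Let $t\in U$ and $g\in G$, and let $B:\pi_{gt}\to\pi_t$ be a non-zero homomorphism. Then every leading index $w$ of $B\iota$ lies in $G$ and satisfies $wt=gt$.
\end{lemma}

\begin{proof}
We have $B\iota\ne0$ because $\iota V$ generates $M$. For $x\in\Lambda$ we have $\pi_t(\theta_x)B\iota=q^{\langle x,gt\rangle}B\iota$. So the $w$-component $B_w$ of $B\iota$ satisfies $\delta_t(\theta_{w^{-1}x})B_w=q^{\langle x,gt\rangle}B_w$. Taking $x=x_0$ gives $w\in G$, and then varying $x$ gives $wt=gt$.
\end{proof}

\subsection{Intertwining operators}
Let $g\in G$. Suppose that $f\in\A^{W_L}$ satisfies $\tau_gf\in\H$ and that the scalar $\delta_t(f)$ is non-zero. Define
\[ A_g(t):\pi_{gt}\to\pi_t,\qquad h\otimes v\mapsto\delta_t(f)^{-1}\,h\tau_gf\otimes v. \]
This is well defined by Lemma \ref{inv}, since $h\tau_gf=\tau_gf\psi_g^{-1}(h)$ for $h\in\H^L$. It does not depend on $f$, as one sees by comparing $f$ and $f'$ with $ff'$.

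The set $\Inv(g)$ consists of the roots $\a\to\b$ with $\b>0>g\b$, so it is $W_L$-stable. By \eqref{tau} we may therefore take $f=n_g$. On $U$, the function $\delta_t(n_g)$ is a nowhere vanishing function times a product of linear forms $\b\in\Sigma^+$. Thus $A_g(t)$ is meromorphic on $U$, with poles at most along the \emph{walls} $\b=0$. From $\tau_{g'}f'\tau_gf=\tau_{g'g}\,g^{-1}(f')f$ we get
\begin{equation}\label{mult}
A_g(t)A_{g'}(gt)=A_{g'g}(t),\qquad A_1(t)=1 .
\end{equation}
By \eqref{tau},
\begin{equation}\label{top}
A_g(t)\iota v\in b_g(t)\,T_g\otimes v+\sum_{\ell(w)<\ell(g)}T_w\otimes V,\qquad
b_g(t)=q_g^{-1}\prod_{\b>0>g\b}c_\b(t)^{-1}.
\end{equation}
On $U$, the function $b_g$ is a nowhere vanishing function times $\prod_{\b>0>g\b}\b^{p_\b}$. It is holomorphic by Proposition \ref{poles}.

\begin{prop}\label{reg}
Every $A_g(t)$ is holomorphic on $U$. If $\b\in R_0(\xi)$, then $A_{s_\b}(0)$ is a scalar.
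\end{prop}

\begin{proof}
Fix $\b\in\Sigma^+$ and put $s=s_\b$. Let $U_\b$ be the set of points of $U$ which lie on the wall $\b=0$ and on no other wall. The only signed permutations that fix such a point are $1$ and $s$.

Let $g\in G$ and $k\ge0$ be such that $\b^kA_g$ has no pole along this wall and $\b^kb_g$ vanishes on it. Suppose that the value $B$ of $\b^kA_g$ at a point $t\in U_\b$ is non-zero. By \eqref{top}, a leading index of $B\iota$ is shorter than $g$. By Lemma \ref{lead} it can only be $gs$. Hence
\begin{itemize}
\item[(a)] $s\in G$ and $\ell(gs)<\ell(g)$;
\item[(b)] if $g=s$, then $B$ preserves $\iota V$, so that $B$ is a scalar by Schur's lemma.
\end{itemize}

Now assume that some $A_g$ has a pole along the wall, and take $g$ shortest possible. Apply (a), with $k$ the order of the pole. We find that $s\in G$ and that $A_{gs}$ has no pole along the wall. Since $A_g(t)=A_s(t)A_{gs}(st)$, the operator $A_s$ has a pole, say of order $k'>0$. By (b), $\b^{k'}A_s$ takes a non-zero scalar value $B$ at some point of $U_\b$. Multiply $A_s(t)A_s(st)=1$ by $\b(t)^{k'}\b(st)^{k'}$ and evaluate at that point. We get $B^2=0$, a contradiction. So no $A_g$ has a pole along any wall, which proves the first claim.

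If $p_\b>0$, then $s\in G$ and $b_s$ vanishes on the wall. By (b) with $k=0$, $A_s(t)$ is a scalar for $t\in U_\b$. By continuity it is a scalar for $t=0$.
\end{proof}

From now on we write $A_g=A_g(0)$. By \eqref{mult}, $g\mapsto A_g^{-1}$ is a representation of $G$ on $M$ which commutes with $\pi_0(\H)$.

\subsection{The commutant}

\begin{prop}\label{comm}
The algebra $\pi_0(\H)$ is the full commutant of $\{A_g\mid g\in G\}$ in $\End_\C(M)$.
\end{prop}

\begin{proof}
The commutant is the image of the map $\Av(F)=\sum_{g\in G}A_gFA_g^{-1}$. We must show that this image lies in $\pi_0(\H)$.

Let $w_0=-1$ and $w_L$ be the longest elements of $W_0$ and $W_L$. Then $\omega=w_0w_L$ is the longest element of $W^L$. It lies in $G$ and acts on $\t^L$ as $-1$. Let $\epsilon:M\to V$ be the $\omega$-component, and put
\[ K(t)=A_\omega(t)\,\iota\,\epsilon\in\End_\C(M). \]

(1) We show that $\Av(K(0))\in\pi_0(\H)$. Let $P(t)$ be the spectral projection of $\pi_t(\theta_{x_0})$ for the eigenvalues inside $\Gamma$. It is continuous on $U$ and has rank $|G|\dim V$. For each $t$ it is a polynomial in $\pi_t(\theta_{x_0})$.

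By \eqref{top} we have $\epsilon A_\omega(t)\iota=b_\omega(t)$. By triangularity, $\epsilon\,\pi_t(\theta_x)=q^{-\langle x,t\rangle}\epsilon$ for $x\in\Lambda$. So for $t\in U$ off the walls and $g\in G$, the operator
\[ P_g(t)=b_\omega(gt)^{-1}A_g(t)K(gt)A_g(t)^{-1} \]
is an idempotent of rank $\dim V$, and
\[ \pi_t(\theta_x)P_g(t)=P_g(t)\pi_t(\theta_x)=q^{-\langle x,gt\rangle}P_g(t)\qquad(x\in\Lambda). \]
These $|G|$ characters of $\Lambda$ are distinct, and their values at $x_0$ lie inside $\Gamma$. Hence the $P_g(t)$ are mutually orthogonal and $P(t)P_g(t)=P_g(t)P(t)=P_g(t)$. Comparing ranks gives $P(t)=\sum_gP_g(t)$.

We now clear the denominators. For $\b\in\Sigma^+$ choose $x_\b\in\Lambda$ such that $\langle x_\b,\cdot\rangle$ is a non-zero multiple of $\b$ on $\t^L$. A suitable constant multiple $f\in\A$ of $\prod_{\b>0}(1-\theta_{x_\b})^{p_\b}$ satisfies $f(q^{-t})/b_\omega(t)\to1$ as $t\to0$. We have
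\[ \pi_t(f)P(t)=\sum_{g\in G}\frac{f(q^{-gt})}{b_\omega(gt)}\,A_g(t)K(gt)A_g(t)^{-1}. \]
By Proposition \ref{reg} we may let $t\to0$. This gives $\Av(K(0))=\pi_0(f)P(0)\in\pi_0(\H)$.

(2) The $A_g$ commute with $\pi_0(\H)$. By (1), $\Av$ therefore maps each operator
\[ \pi_0(h)K(0)\pi_0(h')=A_\omega\circ\pi_0(h)\iota\circ\epsilon\,\pi_0(h')\qquad(h,h'\in\H) \]
into $\pi_0(\H)$. It remains to see that these operators span $\End_\C(M)$. By Burnside's theorem $\delta(\H^L)=\End_\C(V)$, so $\pi_0(h)\iota$ runs through all of $\Hom_\C(V,M)$. Since $A_\omega$ is invertible, it suffices to show that the maps $\epsilon\,\pi_0(h')$ have no common kernel.

Let $y=\sum_wT_w\otimes y_w\neq0$ have leading index $u$, and put $u'=\omega u^{-1}=w_0(uw_L)^{-1}$. Then $\ell(u')+\ell(u)=\ell(\omega)$, so $T_{u'}T_u=T_\omega$. If $w\ne u$ and $\ell(w)\le\ell(u)$, then $T_{u'}T_w$ involves only elements different from $\omega$ and of length at most $\ell(\omega)$. None of these lies in $\omega W_L$. Hence $\epsilon(T_{u'}y)=y_u\ne0$.
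\end{proof}

\subsection{Counting the components}

\begin{thm}\label{main}
Let $\H$ be of type $B_n$, with $q_1\neq1$ and $q_2=q_1^m$. Let $\xi=(\Pi_L,\delta,1)$, where $\delta$ is a discrete series representation of $\H_L$ whose central character is given by $\kappa$ and $\mu$ as in \eqref{gamma}. Let $d$ be the number of distinct lengths $\kappa_i$ for which the strip can be glued to $T_m(\mu)$. Then $\pi(\xi)$ is the direct sum of $2^d$ pairwise inequivalent irreducible tempered representations. They are the spaces
\[ M_\chi=\{y\in M\mid A_gy=\chi(g)y\text{ for all }g\in R(\xi)\}, \]
where $\chi$ runs through the characters of $R(\xi)\simeq\Z_2^d$.
\end{thm}

\begin{proof}
By \eqref{mult}, $g\mapsto A_g$ is a representation of the abelian group $R(\xi)$, so $M=\bigoplus_\chi M_\chi$. An element $g\in R(\xi)$ sends no $\b>0$ with $p_\b>0$ to a negative root, so $b_g(0)\ne0$. By \eqref{top}, the $A_g$ with $g\in R(\xi)$ are therefore linearly independent. Hence every $M_\chi$ is non-zero.

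By Theorem \ref{Rgroup} and Proposition \ref{reg}, every $A_g$ with $g\in G$ is a scalar multiple of one with $g\in R(\xi)$. Proposition \ref{comm} now reads
\[ \pi_0(\H)=\prod_\chi\End_\C(M_\chi). \]
So the $M_\chi$ are irreducible and pairwise inequivalent. They are tempered because $\pi_0$ is.
\end{proof}

The intertwining operators $E(g,\xi)$ used in \cite{S2} are automorphisms of $\pi(\xi)$. They define a 2-cocycle $\eta_\xi$ on $R(\xi)$ by $E(g,\xi)E(g',\xi)=\eta_\xi(g,g')E(gg',\xi)$.

\begin{cor}\label{cocycle}
The class of $\eta_\xi$ in $H^2(R(\xi),\C^*)$ is trivial.
\end{cor}

\begin{proof}
Fix $\chi$. By Theorem \ref{main}, $E(g,\xi)$ acts on $M_\chi$ by a non-zero scalar $e(g)$. Then $\eta_\xi(g,g')=e(g)e(g')e(gg')^{-1}$.
\end{proof}

\begin{rem}
Lemma \ref{lead} and Propositions \ref{reg} and \ref{comm} serve only to replace the general theory that \cite{S2} quotes from \cite{O} and \cite{DO2}. That theory says that $\pi(\xi)$ is semisimple and that the intertwining operators for $g\in R(\xi)$ are regular at $\xi$ and form a basis of $\End_\H(\pi(\xi))$. A reader who grants it can stop at \eqref{mult}, which shows that these operators commute.
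\end{rem}

\begin{thebibliography}{DO2}

\bibitem[CK]{CK} D. Ciubotaru and S. Kato, \emph{Tempered modules in exotic Deligne--Langlands correspondence}, Adv. Math. \textbf{226} (2011), 1538--1590; arXiv:0901.3918.

\bibitem[DO1]{DO1} P. Delorme and E. Opdam, \emph{The Schwartz algebra of an affine Hecke algebra}, J. Reine Angew. Math. \textbf{625} (2008), 59--114.

\bibitem[DO2]{DO2} P. Delorme and E. Opdam, \emph{Analytic R-groups of affine Hecke algebras}, J. Reine Angew. Math. \textbf{658} (2011), 133--172; arXiv:0909.1227.

\bibitem[HO]{HO} G. Heckman and E. Opdam, \emph{Yang's system of particles and Hecke algebras}, Ann. of Math. \textbf{145} (1997), 139--173.

\bibitem[He]{He} V. Heiermann, \emph{Une formule de Plancherel pour l'alg\`ebre de Hecke d'un groupe r\'eductif $p$-adique}, Comment. Math. Helv. \textbf{76} (2001), 388--415.

\bibitem[JK]{JK} G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

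\bibitem[L]{L} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[O]{O} E. Opdam, \emph{On the spectral decomposition of affine Hecke algebras}, J. Inst. Math. Jussieu \textbf{3} (2004), 531--648.

\bibitem[OS]{OS} E. Opdam and M. Solleveld, \emph{Discrete series characters for affine Hecke algebras and their formal degrees}, Acta Math. \textbf{205} (2010), 105--187.

\bibitem[S1]{S1} K. Slooten, \emph{Generalized Green functions and graded Hecke algebras}, arXiv:math/0404202.

\bibitem[S2]{S2} K. Slooten, \emph{Reducibility of induced discrete series representations for affine Hecke algebras of type $B$}, arXiv:math/0511206.

\bibitem[W]{W} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\end{thebibliography}

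\end{document}
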